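\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}
\title{The edge-independent spanning tree conjecture holds fractionally, and asymptotically in dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itai and Rodeh conjectured that every $k$-edge-connected multigraph with a root $r$ has $k$ spanning trees in which the paths from any one vertex to $r$ are pairwise edge-disjoint. For large $k$, the general bound is $\lfloor k/2\rfloor$ trees. We prove the fractional version of the conjecture: it holds exactly once every edge is replaced by a suitable number of parallel edges. We also show that the conjecture holds up to an additive error depending only on the number of vertices, and that every $k$-edge-connected simple graph on $O(k)$ vertices has $(1-o(1))k$ such trees. The proof couples several runs of a resampling algorithm through one resampling table.
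\end{abstract}

\noindent\textbf{Keywords:} independent spanning trees, edge-connectivity, resampling table, cycle popping

\noindent\textbf{AMS subject classifications.} 05C40, 05C05, 05C72, 05D40

\section{Introduction}

By Menger's theorem, each vertex of a $k$-edge-connected multigraph is joined to a given root $r$ by $k$ edge-disjoint paths. A basic question is whether these paths can be chosen consistently for all vertices. Spanning trees $T_1,\dots,T_k$ are \emph{edge-independent} with root $r$ if, for every vertex $v$, the $v$--$r$ paths in $T_1,\dots,T_k$ are pairwise edge-disjoint. Such trees carry a broadcast from $r$ to every vertex even when $k-1$ edges fail. The following conjecture goes back to the work of Itai and Rodeh on reliable networks.

\begin{conjecture}\label{conj}\cite{IR}
Every $k$-edge-connected multigraph has $k$ edge-independent spanning trees with any prescribed root.
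\end{conjecture}

Itai and Rodeh \cite{IR} settled the case $k=2$. The case $k=3$ is due to Gopalan and Ramasubramanian; see Schlipf and Schmidt \cite{SS}. Hoyer and Thomas \cite{HT} proved the case $k=4$, and Herrera and Kelly \cite{HK} the case $k=5$. The analogue for vertex-connectivity, conjectured by Zehavi and Itai \cite{ZI}, holds for $k\le4$ (see \cite{CLY}). Asymptotic versions of it were recently established for random and pseudorandom graphs \cite{DK,HLMPW}.

For arbitrary graphs and large $k$, the best bound we know of comes from the tree packing theorem of Nash-Williams and Tutte.

\begin{theorem}\label{thm:NW}\cite{NW,Tutte}
Every $k$-edge-connected multigraph has $\lfloor k/2\rfloor$ edge-disjoint spanning trees.
\end{theorem}

Edge-disjoint trees cannot close the gap, since a $k$-regular graph on $n$ vertices has only $kn/2$ edges. To obtain nearly $k$ trees in such a graph, almost every edge must lie in two trees, and no vertex may be routed through that edge by both of them. This difficulty persists in dense graphs, and it persists when all edges are multiplied by a large number.

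In this paper, we remove the factor of two in both settings. We do not prove Conjecture~\ref{conj} in full. Our main theorem settles its fractional version.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a positive integer $N(n)$ with the following property. Let $G$ be a $k$-edge-connected multigraph on $n$ vertices, and let $r\in V(G)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If all edge multiplicities of $G$ are divisible by $N(n)$, then $G$ has $k$ edge-independent spanning trees with root $r$.
\item In any case, $G$ has at least $k-n^22^n$ edge-independent spanning trees with root $r$.
\end{enumerate}
\end{theorem}

From Theorem~\ref{thm:main} we deduce that the conjecture is asymptotically true for all dense simple graphs. No expansion or pseudorandomness is assumed.

\begin{theorem}\label{thm:dense}
For all $\alpha,\gamma>0$ there is $n_0$ such that every $k$-edge-connected simple graph on $n\ge n_0$ vertices with $k\ge\alpha n$ has at least $(1-\gamma)k$ edge-independent spanning trees with any prescribed root.
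\end{theorem}

The coefficient of $k$ is best possible in both theorems, because a cut with $k$ edges permits at most $k$ edge-independent spanning trees.

Our method resembles an idea used by Zhou, Yan and Gao \cite{ZYG} for a partition problem of K\"uhn and Osthus. They run the Moser--Tardos algorithm \cite{MT} from a table of samples fixed in advance, and use the table to control the distribution of the output. In our setting, every vertex picks a random parent and the bad events are the directed cycles. The algorithm is then Wilson's cycle popping \cite{Wilson}; this connection is explained by Guo, Jerrum and Liu \cite{GJL}. Three runs on the same table show that a random tree using an edge in one direction can always be paired with a random tree using it in the other direction.

Section 2 collects the notation and tools. Theorems~\ref{thm:main} and~\ref{thm:dense} are proved in Sections 3 and 4, and Section 5 discusses what remains open.

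\section{Preliminaries}

Multigraphs are finite and have no loops. We write $c(uw)$ for the \textbf{multiplicity} of a pair $uw$, that is, the number of edges joining $u$ and $w$, and we put $[m]=\{1,\dots,m\}$.

Let $T$ be a tree with root $r$, and let $v\ne r$ be a vertex. The \textbf{parent} $p_T(v)$ is the neighbour of $v$ on the $v$--$r$ path. The set $D_T(v)$ of \textbf{descendants} consists of the vertices whose path to $r$ contains $v$, including $v$ itself. The edge from $v$ to its parent lies on the $x$--$r$ path exactly when $x\in D_T(v)$. A \textbf{forest rooted at} a set $R$ is a spanning forest with exactly one vertex of $R$ in each component. Parents in such a forest are defined componentwise.

We use the following form of Edmonds' branching theorem.

\begin{theorem}\label{thm:Edmonds}\cite{Edmonds}
Let $r$ be a vertex of a directed multigraph in which at least $k$ arcs leave every nonempty vertex set not containing $r$. Then there are $k$ arc-disjoint spanning trees with all arcs directed towards $r$.
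\end{theorem}

We next describe cycle popping. Let $V$ be a finite set and $r\in V$. For each $v\ne r$, let $\lambda(v,\cdot)$ be a probability distribution on $V\setminus\{v\}$ with all values positive. A \textbf{resampling table} consists of independent random vertices $\xi_{v,j}$, for $v\ne r$ and $j\ge0$, where $\xi_{v,j}$ has distribution $\lambda(v,\cdot)$.

Fix a set $R$ with $r\in R\subseteq V$. Initially each $v\notin R$ points to $\xi_{v,0}$, and the vertices of $R$ have no pointers. While the pointers contain a directed cycle, choose one such cycle and let each of its vertices point to its next table entry.

\begin{theorem}[Wilson \cite{Wilson}]\label{thm:Wilson}
With probability $1$, this process terminates and its output does not depend on the choices of cycles. The output $F(R)$ is a forest on $V$ rooted at $R$, and the probability that it equals a given such forest $F$ is proportional to $\prod_{v\notin R}\lambda(v,p_F(v))$.
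\end{theorem}

For $u\in R$, let $C_u(R)$ be the vertex set of the component of $F(R)$ containing $u$. We record a standard consequence of Theorem~\ref{thm:Wilson}.

\begin{lemma}\label{lem:mono}
Let $\{r,u\}\subseteq R\subseteq R'\subseteq V$. If $F(R)$ and $F(R')$ are computed from the same table, then $C_u(R')\subseteq C_u(R)$ with probability $1$.
\end{lemma}

\begin{proof}
A cycle avoiding $R'$ also avoids $R$. We may therefore begin the run for $R$ by making all the steps of the run for $R'$. At that moment, the pointers lead from every vertex of $C_u(R')$ to $u$ inside $C_u(R')$. As $u$ has no pointer, none of these vertices lies on a cycle at any later step. Hence they all belong to $C_u(R)$.
\end{proof}

Finally, we need two standard facts. A connected simple graph with at most $n$ vertices and minimum degree at least $d>0$ has diameter at most $3n/d$. If $X$ is binomial with $\Ex X\le\mu$ and $0<a\le\mu$, then the Chernoff bound gives $\Prob(|X-\Ex X|\ge a)\le2e^{-a^2/(3\mu)}$.

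\section{Proof of Theorem \ref{thm:main}}

We begin with an outline. Theorem~\ref{thm:Edmonds} gives $k$ spanning trees that use each edge at most once in each direction. As in \cite{CCZ}, the only obstacle to edge-independence is an edge used in both directions with intersecting sets of descendants. We replace the $k$ trees by a random tree that has a product distribution and almost the same marginals. The resampling table then provides, for each pair $uw$, a random cut that separates the descendants for the two directions. We record these cuts as labels. The requirement that two trees sharing an edge have complementary labels becomes a system of linear inequalities, and we scale or round a solution of this system.

Throughout this section, $V$ is a set of $n\ge2$ vertices and $r\in V$. A \emph{tree} means a spanning tree of the complete graph on $V$, rooted at $r$. A \textbf{product distribution} is a probability distribution on trees of the form
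\[
\mu(T)\ \propto\ \prod_{v\ne r}\lambda(v,p_T(v)),
\]
where all weights $\lambda(v,w)$ are positive. For any distribution $\mu$ on trees, its \textbf{marginals} are $x_\mu(u,w)=\Prob_\mu(p_T(u)=w)$, with $x_\mu(r,w)=0$.

The following coupling lemma is the heart of the proof.

\begin{lemma}\label{lem:coupling}
Let $\mu$ be a product distribution, and let $u,w\in V\setminus\{r\}$ be distinct. There is a random triple $(T_1,T_2,X)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T_1$ has distribution $\mu$ conditioned on $p_T(u)=w$;
\item $T_2$ has distribution $\mu$ conditioned on $p_T(w)=u$;
\item $D_{T_1}(u)\subseteq X$ and $D_{T_2}(w)\subseteq V\setminus X$ with probability $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying all weights $\lambda(v,\cdot)$ at one vertex by a constant does not change $\mu$. So we may assume that each $\lambda(v,\cdot)$ is a probability distribution. Fix one resampling table.

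Under $\mu$ conditioned on $p_T(u)=w$, the $w$--$r$ path of $T$ is a random path avoiding $u$. Sample a path $Q_1$ with this distribution, independently of the table, and put $R_1=V(Q_1)\cup\{u\}$. Let $T_1$ consist of the edge $uw$, the path $Q_1$ and the forest $F(R_1)$.

For a fixed value of $Q_1$, adding $uw$ and $Q_1$ is a bijection from the forests rooted at $R_1$ to the trees with $p_T(u)=w$ whose $w$--$r$ path is $Q_1$. This bijection multiplies the product of the weights by a constant. Thus Theorem~\ref{thm:Wilson} gives (i).

Exchange the roles of $u$ and $w$ to define $Q_2$, $R_2=V(Q_2)\cup\{w\}$ and $T_2$, using the same table. Then (ii) holds.

Now make a third run on this table with $R_0=\{r,u,w\}$, and put $X=C_u(R_0)$. Both $R_1$ and $R_2$ contain $R_0$. By Lemma~\ref{lem:mono},
\begin{align*}
D_{T_1}(u)&=C_u(R_1)\subseteq C_u(R_0)=X,\\
D_{T_2}(w)&=C_w(R_2)\subseteq C_w(R_0)\subseteq V\setminus X.
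\end{align*}
This proves (iii).
\end{proof}

The next lemma is the usual maximum entropy principle, as used for spanning trees by Asadpour et al.\ \cite{AGMOS}. We include the short proof.

\begin{lemma}\label{lem:marginals}
For every distribution $\nu$ on trees, there is a sequence of product distributions whose marginals converge to those of $\nu$.
\end{lemma}

\begin{proof}
For a real vector $\theta$ indexed by the pairs $(v,w)$ with $v\ne r$ and $w\ne v$, write $\theta(T)=\sum_{v\ne r}\theta(v,p_T(v))$ and
\[
f(\theta)=\log\sum_T e^{\theta(T)}-\Ex_\nu\,\theta(T).
\]
The first term is at least $\max_T\theta(T)$, so $f\ge0$. The gradient of $f$ at $\theta$ is $x_\mu-x_\nu$, where $\mu$ is the product distribution with weights $e^{\theta(v,w)}$.

For $\tau>0$, let $\theta_\tau$ minimise $f(\theta)+\tau\|\theta\|^2$. Then $\tau\|\theta_\tau\|^2\le f(0)$ and $\nabla f(\theta_\tau)=-2\tau\theta_\tau$. Hence $\|\nabla f(\theta_\tau)\|\le2\sqrt{\tau f(0)}$, which tends to $0$ as $\tau\to0$.
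\end{proof}

A \textbf{labelled tree} is a tree $T$ together with sets $X_v$, for $v\ne r$, satisfying
\[
D_T(v)\subseteq X_v\subseteq V\setminus\{p_T(v)\}.
\]
A \textbf{weighting} $y$ assigns a nonnegative real number to each labelled tree, and $|y|$ denotes the total weight. For $X\subseteq V$, $u\in X$ and $w\notin X$, let $a_y(u,w,X)$ be the total weight of the labelled trees with $p_T(u)=w$ and $X_u=X$. This number is $0$ if $u=r$. Define
\[
\cost_y(uw)=\sum_{X:\ u\in X,\ w\notin X}\max\big\{a_y(u,w,X),\ a_y(w,u,V\setminus X)\big\}.
\]
The expression is symmetric in $u$ and $w$. As a function of $y$, it is continuous, monotone, positively homogeneous and subadditive. We call $y$ \textbf{feasible} for a multigraph $G$ on $V$ if $\cost_y(uw)\le c(uw)$ for every pair $uw$.

\begin{lemma}\label{lem:integer}
If $G$ has an integer-valued feasible weighting $y$, then $G$ has $|y|$ edge-independent spanning trees with root $r$.
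\end{lemma}

\begin{proof}
Take each labelled tree as many times as its weight. Fix a pair $uw$. For each $X$ with $u\in X$ and $w\notin X$, reserve
\[
\max\{a_y(u,w,X),\ a_y(w,u,V\setminus X)\}
\]
edges of $G$ between $u$ and $w$. By feasibility, the reserved sets can be taken pairwise disjoint.

Give distinct edges reserved for $X$ to the trees with $p_T(u)=w$ and $X_u=X$. Likewise, give distinct edges reserved for $X$ to the trees with $p_T(w)=u$ and $X_w=V\setminus X$. Doing this for all pairs produces $|y|$ spanning trees of $G$.

Each edge lies in at most two of them. If an edge reserved for $X$ lies in two, then one tree routes only vertices of $X$ through it, and the other routes only vertices of $V\setminus X$ through it. Hence the trees are edge-independent.
\end{proof}

\begin{lemma}\label{lem:fractional}
Every $k$-edge-connected multigraph $G$ on $V$ has a rational feasible weighting $y$ with $|y|=k$.
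\end{lemma}

\begin{proof}
We may assume that $k\ge1$. We first attach labels to a random tree.

\begin{claim}\label{cl:labels}
For every product distribution $\mu$, there is a weighting $\rho$ with $|\rho|=1$ such that $\cost_\rho(uw)=\max\{x_\mu(u,w),x_\mu(w,u)\}$ for every pair $uw$.
\end{claim}

\begin{proof}
For each pair in $V\setminus\{r\}$, fix an order $(u,w)$ and a triple $(T_1,T_2,X)$ from Lemma~\ref{lem:coupling}. Let $\pi_{uw}$ be the distribution of $X$. Sample $T$ from $\mu$. Given $T$, choose its labels independently by the following rules.
\begin{itemize}
\item If $p_T(u)=w$, sample $X_u$ from the distribution of $X$ given $T_1=T$.
\item If $p_T(w)=u$, sample $X_w$ from the distribution of $V\setminus X$ given $T_2=T$.
\item If $p_T(v)=r$, put $X_v=D_T(v)$.
\end{itemize}
By Lemma~\ref{lem:coupling}(iii), the result is a labelled tree. Let $\rho$ be its distribution. By parts (i) and (ii) of that lemma, every set $Y$ with $u\in Y$ and $w\notin Y$ satisfies
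\[
a_\rho(u,w,Y)=x_\mu(u,w)\,\pi_{uw}(Y),\qquad
a_\rho(w,u,V\setminus Y)=x_\mu(w,u)\,\pi_{uw}(Y).
\]
Taking maxima and summing over $Y$ proves the claim for pairs avoiding $r$. For a pair $vr$, only one direction occurs, so its cost is $x_\mu(v,r)$.
\end{proof}

Replace each edge of $G$ by two opposite arcs and apply Theorem~\ref{thm:Edmonds}. Choosing one of the resulting $k$ trees uniformly at random gives a distribution $\nu$ with
\[
x_\nu(u,w)\le c(uw)/k\qquad\text{for all distinct }u,w.
\]
Take the product distributions given by Lemma~\ref{lem:marginals}, and apply Claim~\ref{cl:labels} to each. There are finitely many labelled trees, so a subsequence of the resulting weightings converges to some $\rho$ with $|\rho|=1$. By continuity,
\[
\cost_\rho(uw)=\max\{x_\nu(u,w),x_\nu(w,u)\}\le c(uw)/k .
\]
Thus $k\rho$ is feasible and has total weight $k$.

An upper bound on a sum of maxima is equivalent to finitely many linear inequalities. The feasible weightings of total weight $k$ therefore form a nonempty polytope defined by integer data, and this polytope contains a rational point.
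\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Consider the cone of nonnegative real vectors $(c,\ell)$, where $c$ is indexed by the pairs in $V$ and has sum at least $\ell$ across every cut. Its integer points describe the $\ell$-edge-connected multigraphs on $V$. By Gordan's lemma, the integer points of a rational polyhedral cone are the nonnegative integer combinations of finitely many of them, say $(c_1,\ell_1),\dots,(c_s,\ell_s)$.

For each $j$, Lemma~\ref{lem:fractional} gives a rational weighting $y_j$ that is feasible for $c_j$ and has $|y_j|=\ell_j$. Let $N=N(n)$ be a common denominator of all values of $y_1,\dots,y_s$.

Suppose that $G$ has multiplicity vector $Nc'$ with $c'$ integral. Then $(c',\lceil k/N\rceil)$ lies in the cone, so it equals $\sum_j b_j(c_j,\ell_j)$ for some nonnegative integers $b_j$. The weighting $N\sum_jb_jy_j$ is integer-valued and has total weight at least $k$. It is feasible for $G$ by subadditivity. Now apply Lemma~\ref{lem:integer}.

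(ii) Let $y$ be given by Lemma~\ref{lem:fractional}. The vector $a_y$ depends linearly on $y$ and has fewer than $n^22^n$ coordinates. By Carath\'eodory's theorem for cones, there is a weighting $y'$ with $a_{y'}=a_y$ and fewer than $n^22^n$ nonzero values. It is feasible, and for any fixed $u\ne r$ we have
\[
|y'|=\sum_{w,X}a_{y'}(u,w,X)=|y|=k.
\]
Rounding every value of $y'$ down preserves feasibility and reduces the total weight by less than $n^22^n$. Lemma~\ref{lem:integer} now gives the required trees.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}

We split the graph into a bounded number of single vertices and well-connected blocks. After contracting the blocks, Theorem~\ref{thm:main} gives $k-O(1)$ trees. Inside a block, each tree receives a small subtree whose edges it shares with no other tree, and the remaining vertices are attached as leaves. Building independent trees from small connected dominating sets is a known approach; see \cite{CGK,DK}.

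Let $G$ be as in Theorem~\ref{thm:dense}, with root $r$. Fix $\eps$ with $0<\eps<\min\{\gamma,1\}/10$, and put $q=\lceil1/\alpha\rceil$, so that $k<n\le qk$. Define
\[
t=\Big\lceil\frac{16q^2}{\eps^2}\Big\rceil,\quad L=6qt,\quad
\beta=\frac{\eps}{100(L+1)},\quad \eta=\frac{\beta\eps}{4q},\quad
M=\Big\lceil\frac{2L}{\eta}\Big\rceil .
\]
We assume that $n$ is large in terms of these constants, and the constants implied by $O(\cdot)$ may depend on them. It suffices to find $m=\lfloor(1-4\eps)k\rfloor$ edge-independent spanning trees.

A set $B\subseteq V(G)$ is \textbf{robust} if it has no partition $B=X\cup B'\cup B''$ with $|X|\le M$, with $|B'|,|B''|\ge k/2$, and with at most $Mk$ edges between $B'$ and $B''$.

\begin{lemma}\label{lem:partition}
The set $V(G)$ can be partitioned into a set $Z\ni r$ of size $O(1)$ and at most $2q$ robust sets, called blocks, such that each vertex of a block has at most $\beta k$ neighbours outside that block.
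\end{lemma}

\begin{proof}
Start with $Z=\{r\}$ and the single block $V(G)\setminus\{r\}$. If a block $B$ is not robust, take a partition $X\cup B'\cup B''$ witnessing this. Move $X$ to $Z$, together with every vertex incident with more than $\beta k/(4q)$ of the edges between $B'$ and $B''$. At most $M+8Mq/\beta$ vertices are moved, so what remains of $B'$ and of $B''$ is nonempty. These two sets replace $B$.

After $j\le2q$ steps, we have $|Z|=O(1)$. Since $G$ is simple, each vertex of a block then has at most $|Z|+j\beta k/(4q)\le\beta k$ neighbours outside it. All degrees in $G$ are at least $k$, so each of the $j+1$ blocks has more than $k/2$ vertices. Hence $j+1<2q$. The process therefore stops after fewer than $2q$ steps.
\end{proof}

\begin{lemma}\label{lem:block}
Let $B$ be a block. Let $P_1,\dots,P_m\subseteq B$ be sets of size at most $\sqrt n$ such that each vertex lies in at most $2\beta k$ of them. Then $G[B]$ has spanning trees $F_1,\dots,F_m$ with subtrees $S_i\subseteq F_i$ such that
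\begin{enumerate}[label=\textup{(\roman*)}]
\item $P_i\subseteq V(S_i)$;
\item no edge of $S_i$ lies in $F_j$ for $j\ne i$;
\item each $v\in B$ is a leaf of every $F_i$ with $v\notin V(S_i)$, and the edges at $v$ in these trees are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G[B]$ has minimum degree at least $(1-\beta)k$. Select its edges independently with probability $2\eps$. By the Chernoff bound, some outcome is a spanning subgraph $W$ of $G[B]$ with
\begin{equation}\label{eq:W}
d_W(v)\ge\eps k\quad\text{and}\quad d_{G[B]}(v)-d_W(v)\ge(1-3\eps)k\qquad\text{for all }v\in B.
\end{equation}

\begin{claim}\label{cl:seeds}
There are edge-disjoint trees $A_1,\dots,A_m$ in $G[B]$, each with between $1$ and $L$ edges, whose union has maximum degree at most $2\eta k$. Moreover, for each $i$, all but at most $\eps k/8$ vertices of $B$ have a $W$-neighbour in $A_i$.
\end{claim}

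\begin{proof}
Suppose that $A_1,\dots,A_{i-1}$ have been chosen. They have at most $Lk\le Mk$ edges in total, and at most $2L/\eta\le M$ vertices are incident with more than $\eta k$ of these edges. Delete these edges and vertices from $G[B]$ to obtain $H$. The minimum degree of $H$ is at least $(1-\beta-\eta)k-M\ge k/2$. As $B$ is robust, $H$ is connected, and so its diameter is at most $6q$.

Every vertex of $B$ has at least $\eps k/2$ $W$-neighbours in $H$. By averaging, for any subset of $B$, some vertex of $H$ is $W$-adjacent to at least an $\eps/(2q)$ fraction of that subset. After $t$ greedy choices, the number of vertices of $B$ with no chosen $W$-neighbour is at most
\[
n\Big(1-\frac{\eps}{2q}\Big)^t\le qk\cdot\frac{2q}{\eps t}\le\frac{\eps k}{8}.
\]
Let $A_i$ be a tree in $H$ that contains the chosen vertices and has between $1$ and $6qt=L$ edges. In the union of all the trees, every degree is at most $\eta k+L\le2\eta k$.
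\end{proof}

Let $U=A_1\cup\dots\cup A_m$. Each $A_i$ has an edge, so every vertex lies in at most $2\eta k$ of these trees. By \eqref{eq:W}, every $v\in B$ has at least $m$ neighbours in $G[B]-E(W)-E(U)$. Fix a set $N_v$ of exactly $m$ such neighbours.

\begin{claim}\label{cl:random}
There are sets $R_1,\dots,R_m\subseteq B$ of size at most $2\sqrt n$, with each vertex in at most $2\sqrt n$ of them, and bijections $f_v:[m]\to N_v$ for $v\in B$, such that $f_v(i)\in R_i$ for all $v$ and $i$.
\end{claim}

\begin{proof}
Put each vertex of $B$ in each $R_i$ independently with probability $p=n^{-1/2}$. By the Chernoff bound, both size conditions hold with probability $1-o(1)$.

Fix $v$. If $f_v$ does not exist, then Hall's theorem gives $a\ge1$ indices and $b\ge1$ vertices of $N_v$, with $a+b=m+1$, such that none of these vertices lies in $R_i$ for any of these indices $i$. The probability of this event is at most
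\[
\sum_{a+b=m+1}\binom ma\binom mb(1-p)^{ab}
\le2\sum_{a\ge1}\big(m^2e^{-pm/2}\big)^a=o(1/n).
\]
A union bound over $v$ proves the claim.
\end{proof}

Put $Y_i=P_i\cup R_i$. Then $|Y_i|\le3\sqrt n$, and each vertex lies in at most $3\beta k$ of the sets $Y_i$.

\begin{claim}\label{cl:connect}
There are edge-disjoint trees $S_1,\dots,S_m$ in $W\cup U$ with $Y_i\subseteq V(S_i)$.
\end{claim}

\begin{proof}
We work in $m$ rounds. In round $i$, we add $O(\sqrt n)$ edges of $W$ to $A_i$. An edge is \emph{used} if it lies in $U$ or has already been added. We maintain the property that every vertex is incident with at most $7\beta k$ used edges.

At the start of round $i$, call a vertex \emph{busy} if more than $\beta k$ added edges are incident with it. There are $O(\sqrt n)$ busy vertices. Let $H$ be obtained from $W$ by deleting the used edges and the busy vertices. Every vertex of $B$ is joined to $H$ by at least $\eps k-7\beta k-O(\sqrt n)\ge\eps k/2$ unused edges of $W$. Thus $H$ has at most $2q/\eps$ components, each with at least $\eps k/2$ vertices and diameter at most $6q/\eps$.

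Let $K$ be a component of $H$. By Claim~\ref{cl:seeds}, more than $\eps k/4$ vertices of $K$ outside $A_i$ have a $W$-neighbour in $A_i$. At most $7\beta(L+1)k<\eps k/4$ used edges meet $A_i$. So we can add an unused edge of $W$ joining $A_i$ to a vertex $x_K$ of $K$. Do this for every component $K$.

Next, for each $y\in Y_i$, take an edge of $W$ that was unused at the start of the round and joins $y$ to some component $K$. Add this edge and a shortest path in $K$ from its other end to $x_K$. The round adds at most $2q/\eps+3\sqrt n(1+6q/\eps)$ edges. Together with $A_i$, they form a connected graph containing $Y_i$. Let $S_i$ be a spanning tree of this graph.

It remains to check the bound on used edges at a vertex $v$. The rounds in which $v$ is not busy add at most $\beta k+O(\sqrt n)$ edges at $v$ in total. A round $i$ in which $v$ is busy adds at most one edge at $v$ on account of $v\in Y_i$, at most $2q/\eps$ on account of $v\in V(A_i)$, and no others. Including $U$, the number of used edges at $v$ is therefore at most
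\[
2\eta k+\beta k+O(\sqrt n)+3\beta k+2\eta k\cdot\frac{2q}{\eps}\le7\beta k .\qedhere
\]
\end{proof}

Form $F_i$ from $S_i$ by adding the edge $vf_v(i)$ for each $v\in B\setminus V(S_i)$. Since $f_v(i)\in R_i\subseteq V(S_i)$, this is a spanning tree of $G[B]$ in which each added vertex is a leaf. Property (i) holds because $P_i\subseteq Y_i$. Property (ii) holds because the trees $S_i$ are edge-disjoint and lie in $W\cup U$, whereas the edges $vf_v(i)$ lie outside $W\cup U$. Property (iii) holds because each $f_v$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Take the partition from Lemma~\ref{lem:partition}. Let $G^*$ be obtained from $G$ by identifying the vertices of each block and deleting loops. Then $G^*$ is a $k$-edge-connected multigraph on $O(1)$ vertices. By Theorem~\ref{thm:main}(ii), it has edge-independent spanning trees $T_1^*,\dots,T_m^*$ with root $r$. We regard their edges as edges of $G$. Two edge-independent trees cannot use an edge in the same direction, so every edge lies in at most two of them.

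For a block $B$, let $P_i$ be the set of vertices of $B$ incident with an edge of $T_i^*$. Then $|P_i|=O(1)$. A vertex of $B$ has at most $\beta k$ neighbours outside $B$, so it lies in at most $2\beta k$ of the sets $P_i$. Apply Lemma~\ref{lem:block} in every block. Let $T_i$ be the union of $T_i^*$ and the trees $F_i$ of all blocks. This is a spanning tree of $G$.

Fix a vertex $v$ and distinct $i,j\in[m]$. Suppose that an edge $e$ lies on the $v$--$r$ paths in both $T_i$ and $T_j$. The edges of $G^*$ on these paths form the paths in $T_i^*$ and $T_j^*$ from the image of $v$ to $r$, which are edge-disjoint. Hence $e$ lies inside a block.

By Lemma~\ref{lem:block}(ii), $e$ belongs to neither $S_i$ nor $S_j$ in that block. So $e$ has an end $x\notin V(S_i)$. By parts (i) and (iii), $x$ is a leaf of $T_i$, and $x\ne r$ since $r\in Z$. A leaf lies on a path only as an end, so $x=v$. The same argument gives $v\notin V(S_j)$. Thus $e$ is the edge at $v$ in both $F_i$ and $F_j$, contrary to (iii). Therefore $T_1,\dots,T_m$ are edge-independent.
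\end{proof}

\section{Remarks}

Conjecture~\ref{conj} itself is not settled here, and our results do not improve Theorem~\ref{thm:NW} when $k$ is fixed and $n$ is large. Lemma~\ref{lem:fractional} is exact for every multigraph, so the whole loss in Theorem~\ref{thm:main}(ii) comes from rounding. The loss is exponential because a label may be an arbitrary set of vertices.

\begin{problem}
Can the term $n^22^n$ in Theorem~\ref{thm:main}(ii) be replaced by a polynomial in $n$?
\end{problem}

A rounding procedure whose error does not depend on $n$ might answer the following question.

\begin{problem}
Does every $k$-edge-connected multigraph have $(1-o(1))k$ edge-independent spanning trees with any prescribed root, as $k\to\infty$?
\end{problem}

\noindent\textbf{Declaration about the use of AI:} The proofs and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

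\bibitem{AGMOS} A. Asadpour, M. X. Goemans, A. Madry, S. Oveis Gharan and A. Saberi, An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem, \emph{Oper. Res.} 65 (2017), 1043--1061.

\bibitem{CGK} K. Censor-Hillel, M. Ghaffari and F. Kuhn, A new perspective on vertex connectivity, \emph{Proc. SODA} (2014), 546--561.

\bibitem{CCZ} L. Colussi, M. Conforti and G. Zambelli, Disjoint paths in arborescences, \emph{Discrete Math.} 292 (2005), 187--191.

\bibitem{CLY} S. Curran, O. Lee and X. Yu, Finding four independent trees, \emph{SIAM J. Comput.} 35 (2006), 1023--1058.

\bibitem{DK} N. Dragani\'c and M. Krivelevich, On independent spanning trees in random and pseudorandom graphs, preprint, 2025.

\bibitem{Edmonds} J. Edmonds, Edge-disjoint branchings, in \emph{Combinatorial Algorithms}, Algorithmics Press, 1973, 91--96.

\bibitem{GJL} H. Guo, M. Jerrum and J. Liu, Uniform sampling through the Lov\'asz local lemma, \emph{J. ACM} 66 (2019), Article 18.

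\bibitem{HK} A. Herrera and T. Kelly, Five edge-independent spanning trees, \emph{Procedia Comput. Sci.} 223 (2023).

\bibitem{HLMPW} L. Hollom, L. Lichev, A. Mond, J. Portier and Y. Wang, Approximate Itai--Zehavi conjecture for random graphs, preprint, 2025.

\bibitem{HT} A. Hoyer and R. Thomas, Four edge-independent spanning trees, \emph{SIAM J. Discrete Math.} 32 (2018), 233--248.

\bibitem{IR} A. Itai and M. Rodeh, The multi-tree approach to reliability in distributed networks, \emph{Inform. and Comput.} 79 (1988), 43--59.

\bibitem{MT} R. A. Moser and G. Tardos, A constructive proof of the general Lov\'asz local lemma, \emph{J. ACM} 57 (2010), Article 11.

\bibitem{NW} C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, \emph{J. London Math. Soc.} 36 (1961), 445--450.

\bibitem{SS} L. Schlipf and J. M. Schmidt, Edge-orders, \emph{Algorithmica} 81 (2019), 1881--1900.

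\bibitem{Tutte} W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, \emph{J. London Math. Soc.} 36 (1961), 221--230.

\bibitem{Wilson} D. B. Wilson, Generating random spanning trees more quickly than the cover time, \emph{Proc. STOC} (1996), 296--303.

\bibitem{ZI} A. Zehavi and A. Itai, Three tree-paths, \emph{J. Graph Theory} 13 (1989), 175--188.

\bibitem{ZYG} J. Zhou, J. Yan and Y. Gao, A linear bound for a connectivity partition in graphs, arXiv:2610.09365, 2026.

\end{thebibliography}
\end{document}
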